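# A short proof of the single-exponential bounds for diagonals of D-finite series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chyzak, Ma and Zhu bounded the order and degree of a differential equation for the diagonal of a D-finite power series in $n$ variables. We give a short, self-contained proof of their bounds. We first apply an explicit operator that keeps the main diagonal of the series and erases neighbouring diagonals. An ordinary differential equation for the resulting series, found by counting, then contains an equation for the diagonal. The proof needs no change of variables, Laurent series or elimination. For the complete diagonal it also gains a factor $(n-1)!$.

## 1. Results

Let $K$ be a field of characteristic zero. Write $x=(x_1,\dots,x_n)$, $\partial_i=\partial/\partial x_i$ and $\theta_i=x_i\partial_i$. The *order* of an operator $\sum_\alpha c_\alpha(x)\partial^\alpha$ is the largest $|\alpha|=\sum_i\alpha_i$ that occurs. Its *degree* is the largest total degree of the polynomials $c_\alpha$. By Leibniz's rule, both are subadditive under composition.

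Throughout, $f=\sum_u a_ux^u\in K[[x]]$ is D-finite. Thus for each $i$ there is an equation
$$L_if=0,\qquad L_i=\ell_i\,\partial_i^{r_i}+(\text{lower powers of }\partial_i),\qquad \ell_i\neq0,$$
where $L_i$ has coefficients in $K[x]$ and degree $d_i$. The *complete* and *primary diagonals* of $f$ are
$$\Delta f=\sum_k a_{k,\dots,k}\,t^k,\qquad \Delta_{12}f=\sum_{k,u_3,\dots,u_n} a_{k,k,u_3,\dots,u_n}\,t^kx_3^{u_3}\cdots x_n^{u_n}.$$
Put
$$d=d_1+\dots+d_n,\qquad R=r_1\cdots r_n,\qquad D=n(d+2).$$
For $I\subseteq\{1,\dots,n\}$, put $d_I=\sum_{i\in I}d_i$ and $R_I=\prod_{i\in I}r_i$.

We assume that all $r_i\ge1$, since otherwise $f=0$. We also assume $n\geq2$, since for $n=1$ the operator $L_1$ already annihilates $\Delta f$.

### Previous work

Lipshitz [7] proved that diagonals of D-finite series are D-finite, after incomplete arguments of Gessel [6] and Zeilberger. Christol [5] treated rational series by cohomology, and Zeilberger [8] gave a proof using holonomic modules. Single-exponential bounds for rational series appear in [1, 2].

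For general D-finite series, the best bounds I know are those of Chen, Chyzak, Ma and Zhu [3], obtained by making Lipshitz's proof effective. Their main theorem [3, §4.2] gives a nonzero operator $P\in K[t]\langle\partial_t\rangle$ with $P\Delta f=0$ and
$$\operatorname{ord}P\le\frac{(2D+1)^nR}{D},\qquad \deg P\le(2D+1)^nR.\tag{1}$$
They prove companion bounds for primary diagonals in [3, §4.1].

### What is proved here

**Theorem 1.** *Let*
$$N=\left\lceil\frac{2\,(2D)^{n-1}R}{(n-1)!}\right\rceil .$$
*Then $\Delta f$ is annihilated by a nonzero operator in $K[t]\langle\partial_t\rangle$ of order at most $N$ and degree at most $(d+3)N$.*

Since $N\le(2D)^nR/D$ and $d+3\le D$, Theorem 1 implies (1). Up to rounding, it improves both bounds by a factor of at least $(n-1)!$.

It also implies the asymptotic form of (1) stated in [3]. Indeed, if $d_f=\max d_i\ge1$ and $r_f=\max r_i$, then $D\le n^2d_f(1+2/n)$ and $(1+2/n)^n<8$. So, even without the factorial, the order is at most $16(2n^2d_f)^{n-1}r_f^n$ and the degree is at most $8(2n^2d_f)^nr_f^n$.

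The same method gives the companion theorem, with exactly the constants of [3].

**Theorem 2.** *Let $2\le h\le n$ and $I=\{1,2\}\cup\{h\}$. Put*
$$N=4(d_I+1)R_I,\qquad M=8(d_I+1)^2R_I .$$
*Let $\partial=\partial_t$ if $h=2$, and $\partial=\partial_h$ if $h\ge3$. Then $\Delta_{12}f$ is annihilated by a nonzero operator in $K[t,x_3,\dots,x_n]\langle\partial\rangle$ of order at most $N$ and degree at most $R_IM(M+1)$.*

### The idea

Take $n=2$ and $t=x_1x_2$. An ordinary differential equation in $x_2$ of the form
$$\bigl(P_0+x_1P_1+\dots+x_1^NP_N\bigr)g=0,\qquad P_\gamma=P_\gamma(t,\theta_2),$$
relates $N+1$ consecutive diagonals of the coefficient array of $g$. If $N$ of them vanish, it is an equation for the remaining one.

So we let $g$ be the result of applying to $f$ an operator of order $N$ that erases the $N$ diagonals on one side of the main one. Finding the equation for $g$ is then a linear problem with more than $N^3$ unknowns and only $O(N^2)$ conditions.

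This step (Lemma 2) is the new ingredient. The growth estimate (Lemma 1) and the use of a dimension count are classical.

## 2. Two lemmas

### Growth of derivatives

The following estimate is due to Lipshitz [7], with a correction by Chen and Li [4]; see also [3, §3].

Fix $I\subseteq\{1,\dots,n\}$ and let $C=\prod_{i\in I}\ell_i$. Let $\varphi_1,\dots,\varphi_{R_I}$ list the derivatives $\partial^\beta f$ with $\beta\in\mathbb N^I$ and $\beta_i<r_i$ for all $i\in I$. Define
$$W_b=\Bigl\{\sum_\rho c_\rho\varphi_\rho:\ c_\rho\in K[x],\ \deg c_\rho\le b\Bigr\}.$$

**Lemma 1.** *If $\alpha\in\mathbb N^I$ and $|\alpha|\le s$, then $C^s\partial^\alpha f\in W_{sd_I}$.*

*Proof.* Use induction on $s$. The claim is clear if $\alpha_i<r_i$ for all $i\in I$, and this covers $s=0$. Otherwise write $\partial^\alpha=\partial^{\alpha'}\partial_i^{r_i}$ for some $i\in I$. Applying $\partial^{\alpha'}$ to $L_if=0$ gives
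$$\ell_i\,\partial^\alpha f=\sum_{\beta\in\mathbb N^I,\ |\beta|<|\alpha|}q_\beta\,\partial^\beta f,\qquad \deg q_\beta\le d_i .$$
Hence $C^s\partial^\alpha f=\sum_\beta (C/\ell_i)q_\beta\cdot C^{s-1}\partial^\beta f$. Each $(C/\ell_i)q_\beta$ is a polynomial of degree at most $d_I$, and the induction hypothesis applies to $C^{s-1}\partial^\beta f$. ∎

### Erasing the neighbouring diagonals

Let $m=n$ for the complete diagonal and $m=2$ for the primary one. Put $t=x_1\cdots x_m$. The *offset* of a monomial $x^u$ is
$$(u_1-u_m,\dots,u_{m-1}-u_m)\in\mathbb Z^{m-1}.$$
For a series $F$, let $F_{[v]}$ be the sum of its terms of offset $v$. Then $f_{[0]}$, read as a series in $t,x_{m+1},\dots,x_n$, is the diagonal of $f$. On such series $\theta_m$ acts as $t\partial_t$.

Call an operator $P$ *balanced* if $(PF)_{[v]}=P(F_{[v]})$ for all $F$ and $v$. Balanced operators form an algebra. It contains $t$, $\theta_m$, and all $x_h$ and $\partial_h$ with $h>m$.

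Given $N\ge1$, define
$$E=\prod_{i=1}^{m-1}\prod_{c=1}^{N}\Bigl(1+\frac{\theta_i-\theta_m}{c}\Bigr),\qquad g=Ef .$$
The operator $\theta_i-\theta_m$ multiplies a monomial of offset $v$ by $v_i$. Therefore
$$g_{[0]}=f_{[0]},\qquad\text{and}\qquad g_{[v]}=0\ \text{ if some }v_i\in\{-1,\dots,-N\}.\tag{2}$$
Let $\Gamma=\{0,\dots,N\}^{m-1}$, and write $x^\gamma=x_1^{\gamma_1}\cdots x_{m-1}^{\gamma_{m-1}}$ for $\gamma\in\Gamma$.

**Lemma 2.** *Suppose that $\sum_{\gamma\in\Gamma}x^\gamma P_\gamma\, g=0$, where the $P_\gamma$ are balanced and not all zero. Then some nonzero $P_\mu$ annihilates the diagonal $f_{[0]}$.*

*Proof.* Choose $\mu$ with $P_\mu\ne0$ and $|\mu|$ least. The part of the equation with offset $\mu$ is
$$\sum_{\gamma\in\Gamma}x^\gamma P_\gamma\,g_{[\mu-\gamma]}=0 .$$
If $\gamma\ne\mu$ and $P_\gamma\ne0$, then $\gamma_i>\mu_i$ for some $i$. Thus $-N\le\mu_i-\gamma_i\le-1$, and $g_{[\mu-\gamma]}=0$ by (2). What remains is $x^\mu P_\mu f_{[0]}=0$. ∎

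## 3. Proof of Theorem 1

Take $m=n$, $I=\{1,\dots,n\}$, and $N$ as in the theorem. Consider the series
$$x^\gamma t^k\theta_n^{\,j}\,g,\qquad \gamma\in\Gamma,\quad 0\le j\le N,\quad 0\le k\le(d+2)N.\tag{3}$$
This family has more than $(d+2)N(N+1)^n$ members.

The operator $\theta_n^jE$ has order and degree at most $nN$. The monomial $x^\gamma t^k$ has degree at most $nN+DN$. By Lemma 1 with $s=nN$, multiplication by $C^{nN}$ sends every series (3) into $W_b$, where
$$b=dnN+nN+(nN+DN)=2DN .$$
Using $n\le 2D$ and then the definition of $N$, we get
$$\dim_KW_{2DN}\le R\binom{2DN+n}{n}\le\frac{(2D)^nR}{n!}\,(N+1)^n\le(d+2)N(N+1)^n .$$
Since $K[[x]]$ is a domain and $C\neq0$, the family (3) is linearly dependent over $K$. Write a nontrivial relation as
$$\sum_{\gamma\in\Gamma} x^\gamma P_\gamma\, g=0,\qquad P_\gamma=\sum_{j,k}c_{\gamma jk}\,t^k\theta_n^{\,j}.$$
By Lemma 2 there is a $\mu$, with the $c_{\mu jk}$ not all zero, such that
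$$\sum_{j,k}c_{\mu jk}\,t^k(t\partial_t)^j\ \Delta f=0 .$$
This operator is nonzero because $(t\partial_t)^j$ has order exactly $j$. Its order is at most $N$, and its degree is at most $(d+2)N+N$. ∎

## 4. Proof of Theorem 2

Take $m=2$, and $I,N,M$ as in the theorem. Note that $M=2(d_I+1)N$ and $2R_IM=N^2$. We repeat the argument, now counting over the polynomial ring $A=K[t,x_3,\dots,x_n]$, in which $t$ has degree one.

Put $z_v=x_1^v$ for $v\ge0$ and $z_v=x_2^{-v}$ for $v<0$. A monomial $x^u$ of offset $v$ equals $z_v$ times a monomial of $A$ of degree $\|u\|-|v|$, where
$$\|u\|=\max(u_1,u_2)+u_3+\dots+u_n .$$
Call $\|u\|$ the *size* of $x^u$. Size is subadditive under multiplication and is at most the total degree.

Let $X=\theta_2$ if $h=2$, and $X=\partial_h$ otherwise. The operator $E$ is a polynomial of degree $N$ in $\theta_1,\theta_2$, and $\theta_i^a$ is a linear combination of the $x_i^b\partial_i^b$ with $b\le a$. So for $0\le\gamma,j\le N$, the operator $x_1^\gamma X^jE$ has order at most $2N$ and involves only the $\partial_i$ with $i\in I$. Its coefficients are polynomials in $x_1,x_2$ of degree at most $2N$ in each, so their monomials have size at most $2N$.

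By Lemma 1 with $s=2N$, the series $C^{2N}x_1^\gamma X^jg$ is a combination of the $\varphi_\rho$ in which all monomials have size at most $2N+2Nd_I=M$. That is,
$$C^{2N}x_1^\gamma X^jg=\sum_{\rho=1}^{R_I}\ \sum_{v=-M}^{M}b^{\gamma j}_{\rho v}\,z_v\varphi_\rho,\qquad b^{\gamma j}_{\rho v}\in A,\quad\deg b^{\gamma j}_{\rho v}\le M-|v| .$$

The matrix $(b^{\gamma j}_{\rho v})$ has $(N+1)^2$ columns $(\gamma,j)$ and only $R_I(2M+1)=N^2+R_I$ rows $(\rho,v)$. By Cramer's rule it has a nonzero kernel vector $(c_{\gamma j})$ whose nonzero entries are minors, up to sign. Summing the degree bounds of the rows gives
$$\deg c_{\gamma j}\le R_I\sum_{v=-M}^{M}(M-|v|)=R_IM^2 .$$

The operators $P_\gamma=\sum_jc_{\gamma j}X^j$ are balanced, are not all zero, and satisfy $\sum_\gamma x_1^\gamma P_\gamma\, g=0$. By Lemma 2, some nonzero $P_\mu$ annihilates $\Delta_{12}f$.

On the diagonal, $X$ acts as $t\partial_t$ or as $\partial_h$. So $P_\mu$ gives a nonzero operator in $A\langle\partial\rangle$ of order at most $N$ and degree at most $R_IM^2+N\le R_IM(M+1)$. ∎

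## 5. Comparison with earlier proofs

The proof of (1) in [3], following Lipshitz, uses the growth estimate and a dimension count, as ours does. It needs three further steps:

1. It substitutes $x=(s_1,s_2/s_1,\dots,t/s_{n-1})$ and divides by $s_1\cdots s_{n-1}$. This requires a module of series with negative exponents.
2. It controls the numerators and denominators produced by the chain rule through another filtration. This lets the count produce a partial differential equation whose coefficients are free of the $s_i$.
3. It extracts an equation for the residue from that equation, by induction over the variables.

Here formula (2) and Lemma 2 replace all three steps.

The vanishing in (2) is akin to the fact behind Lipshitz's extraction step: an $N$-th derivative in $s$ has no terms $s^{-1},\dots,s^{-N}$. The difference is that we create the gap once, in the series itself, before looking for an equation. The equation may then contain all the variables, and it needs only one derivation.

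The operators $\theta_i-\theta_m$ come from Gessel's approach [6], which also avoids a change of variables. Its repaired form in [3, §3] merges two variables at a time and invokes the closure of D-finite series under substitution. The authors of [3] remark that they could not find a one-stage variant. The proof above treats all variables in one stage, in the original coordinates, and uses no closure theorem.

For $n=2$, Theorem 1 gives order $8(d+2)R$ and degree $8(d+2)(d+3)R$. This also improves the bounds $O(d_f^2r_f^2)$ and $O(d_f^3r_f^4)$ obtained by Gessel's approach in [3, §3].
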